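# A short proof of the Forrester–Wei differential equations for unitary matrix integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forrester and Wei proved that the circular $\beta$-ensemble average of $(\det U)^q\exp(t\operatorname{Tr}(U+U^\dagger))$ is governed by a tridiagonal first-order system of size $n+1$, and by a scalar linear equation of order $n+1$. Their theorem covers, more generally, the Jack hypergeometric function ${}_0F_1$ with equal arguments. We obtain the system from one integration by parts on the torus, in which $p$ of the $n$ eigenvalues are rotated together. The extension to all parameters of ${}_0F_1$ uses the same integration by parts and four basic properties of Jack polynomials. No Selberg-type integral or confluent limit is needed.

## 1. The theorem and its history

Fix $n\ge1$ and $\theta=\beta/2>0$. Let $\mathbb E$ be expectation for the probability density on the torus $|z_1|=\dots=|z_n|=1$ proportional to
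$$\rho(z)=\prod_{j<k}|z_j-z_k|^{2\theta}.$$
For $\theta=1$ this is the eigenvalue law of a Haar unitary matrix. The matrix integrals in question are
$$M_q(t)=\mathbb E\prod_{j=1}^n z_j^q\exp\big(t(z_j+z_j^{-1})\big),\qquad q\in\mathbb Z .$$

**The system.** For $c\in\mathbb C$ put $B_p=p\,(c-\theta(p-1))$ and $D=x\,d/dx$. Consider
$$(D+B_p)\,I_p=p\,I_{p-1}+(n-p)\,x\,I_{p+1},\qquad 0\le p\le n. \tag{1}$$
In matrix form this is $D\mathbf I=(xW+Z)\mathbf I$, where $W_{p,p+1}=n-p$, $Z_{p,p}=-B_p$, $Z_{p,p-1}=p$, and all other entries vanish. For a power series $\mathbf I=\sum_k\mathbf d_kx^k$ it is equivalent to
$$(k-Z)\,\mathbf d_k=W\mathbf d_{k-1}\qquad(k\ge0,\ \mathbf d_{-1}=0). \tag{2}$$
We write $c_q=q+1+\theta(n-1)$. For $c=c_q$ we have $B_p=p\,(q+1+\theta(n-p))$.

**The hypergeometric function.** All partitions $\kappa$ have at most $n$ parts. Let $P_\kappa$ be the monic Jack polynomial in $n$ variables with parameter $\alpha=1/\theta$. With $(u)_k=u(u+1)\cdots(u+k-1)$ and $\mathbf 1=(1,\dots,1)$, set
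$$[c]_\kappa=\prod_{i=1}^n\big(c-\theta(i-1)\big)_{\kappa_i},\qquad h_\kappa=\prod_{s\in\kappa}\big(\operatorname{arm}(s)+1+\theta\operatorname{leg}(s)\big),$$
$$F(c;x)={}_0F_1^{(1/\theta)}(c;x,\dots,x)=\sum_\kappa\frac{P_\kappa(\mathbf 1)}{h_\kappa\,[c]_\kappa}\,x^{|\kappa|}.$$
Call $c$ *admissible* if this series is defined, that is, if no $[c]_\kappa$ vanishes.

**Theorem.**

**(a)** *For every $q\in\mathbb Z$, the entire functions*
$$J_p(x)=\mathbb E\Big[z_1\cdots z_p\prod_{j=1}^n z_j^q\exp(xz_j+z_j^{-1})\Big],\qquad 0\le p\le n,$$
*solve (1) with $c=c_q$. Moreover $M_q(t)=t^{nq}J_0(t^2)$ and $M_{q+1}(t)=t^{n(q+1)}J_n(t^2)$.*

**(b)** *For every $c$, the last component $y=I_n$ of any solution of (1) satisfies*
$$x^ny^{(n+1)}+A_n(x)\,y^{(n)}+\dots+A_0(x)\,y=0. \tag{3}$$
*Each $A_j$ is a polynomial in $x,B_1,\dots,B_n$ with integer coefficients, is divisible by $x^{j-1}$ when $j\ge1$, and satisfies*
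$$\deg_x A_j\le\lfloor (n-1+j)/2\rfloor .$$
*Equality holds whenever all $B_p\ge0$, and it holds for all but finitely many $c$. If $y$ is a power series, its coefficients obey a linear recurrence of order $\lfloor (n+1)/2\rfloor$ with polynomial coefficients.*

**(c)** *For every admissible $c$, the system (1) has an entire solution with*
$$I_p(0)=\frac{p!}{B_1\cdots B_p},\qquad I_0(x)=F(c;x),\qquad I_n(x)=I_n(0)\,F(c+1;x).$$
*If no $-B_p$ is a positive integer, it is the only power series solution with $I_0(0)=1$. The function $F(c;x)$ satisfies (3) with $c$ replaced by $c-1$. For integers $q\ge0$,*
$$M_q(t)=\gamma_q^{-1}\,t^{nq}F(c_q;t^2),\qquad \gamma_q=\prod_{i=1}^n\big(1+\theta(n-i)\big)_q. \tag{4}$$

This contains the main results of Forrester and Wei [FW, Propositions 3.3 and 4.1], together with their Proposition 4.4. In their notation, $c=\beta(n-1)+a+b+1$. They state the degree formula without exceptions, but exceptional $c$ do occur: for $n=2$ one has $A_0=-2(B_2+1)$.

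### Previous proofs

For $\beta=2$ and $q=0$, Gessel [G] proved that some linear differential equation exists, and Bergeron and Gascon [BG] found the equations for $n\le7$. For $\beta=2$ and $q=n$, Keating and Wei [KW] derived an equation of order $n+1$ from Hankel determinants shifted by Young diagrams. Their method is extended to other $q$ in [FW, Appendix A].

Bornemann [FW, Appendix B.1] obtains the order $n+1$ by a short dimension count with Bessel functions. That argument is confined to $\beta=2$, and it gives neither (1) nor the form of the coefficients in (3).

The only proof of the general theorem that I know is the one in [FW], which is also outlined in [FW2]. It uses five steps:

1. A differential-difference system for Selberg correlation integrals [F2, §4.6.4].
2. A change of variables and a confluent limit, giving a system for the Jacobi ensemble with an exponential weight [FK, Corollary 2.5].
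3. The identification of those integrals with ${}_1F_1$, which rests on the Jack polynomial extension of Selberg's integral.
4. A second confluent limit, $a\to\infty$ with $a+b$ fixed, which leaves the region where the integrals converge.
5. Forrester's formula (4), from [F1], to return to the matrix integral.

Fang [Fa, Lemma 5.1] derives the system of step 2 directly by integration by parts on $[0,1]^n$. Using this would still leave steps 3–5.

### What is new

The contribution here is the proof, which assumes none of these five steps. Its main point is that the simple torus integrals $J_p$ solve (1) exactly. Once they are written down, verifying (1) takes a few lines. Sections 2 and 3 prove the matrix and scalar equations for the matrix integrals, for all $\beta>0$, using calculus alone. Jack polynomials enter only in Section 4, because the statement of (c) involves them. Formula (4) is proved there as well.

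Integrating by parts and then exchanging two variables is Aomoto's method [A], which also underlies step 1. Integration by parts on the torus is familiar from loop equations [WF]. The elimination in Section 3 is that of [FW], organised by Euler's rule for continuants. This makes the operator explicit and yields the exact degrees. It also proves a pattern that [FW] observed in examples (Section 5).

## 2. Proof of (a)

For $|t|=1$, the rotation $z_j\mapsto tz_j$ of all variables preserves $\mathbb E$ and gives $M_q(t)=t^{nq}J_0(t^2)$. By analyticity this holds for all $t\ne0$. The second formula follows because $J_n$ is $J_0$ with $q$ replaced by $q+1$.

Put $w=\prod_j z_j^q\exp(xz_j+z_j^{-1})$ and $\langle g\rangle=\mathbb E[gw]$. Write $z_j=\exp(\mathrm i\phi_j)$ and $\delta_j=-\mathrm i\,\partial/\partial\phi_j$. On Laurent series, $\delta_j$ acts as $z_j\,\partial/\partial z_j$. Also
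$$\delta_j\log|z_j-z_k|^{2}=-\mathrm i\cot\frac{\phi_j-\phi_k}{2}=\frac{z_j+z_k}{z_j-z_k}.$$
For a polynomial $g$, the integral of $\delta_j(gw\rho)$ over the torus is zero. That is,
$$\Big\langle \delta_jg+\Big(q+xz_j-z_j^{-1}+\theta\sum_{k\ne j}\frac{z_j+z_k}{z_j-z_k}\Big)g\Big\rangle=0. \tag{5}$$
This is valid for every $\theta>0$. Indeed, $gw\rho$ is periodic and absolutely continuous in $\phi_j$, and each singular term is integrable because $\rho/|z_j-z_k|=O(|z_j-z_k|^{2\theta-1})$.

Take $g=z_1\cdots z_p$ and sum (5) over $j=1,\dots,p$. By symmetry, the bracket of any product of $r$ distinct variables is $J_r$. The terms contribute as follows.

* The terms $\delta_jg+qg$ give $p(q+1)J_p$.
* The terms $-z_j^{-1}g$ give $-pJ_{p-1}$.
* The terms $xz_jg$ give $xJ_p'-(n-p)xJ_{p+1}$, since $J_p'=\langle(z_1+\dots+z_n)g\rangle$.
* In the double sum, the terms with $j,k\le p$ cancel in pairs. For $j\le p<k$,
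$$\frac{z_j+z_k}{z_j-z_k}\,g=g+\frac{2z_kg}{z_j-z_k}.$$
The last fraction changes sign under $z_j\leftrightarrow z_k$, so its bracket vanishes. Hence the double sum gives $\theta p(n-p)J_p$.

Adding the four contributions, we get
$$xJ_p'+p\big(q+1+\theta(n-p)\big)J_p=pJ_{p-1}+(n-p)xJ_{p+1}.$$
This is (1) with $c=c_q$. For $p=0$ it is just $J_0'=nJ_1$. ∎

The case $q=-1$ is the degenerate solution treated separately in [FW, Remark 3.4]. Rotation invariance gives $J_p(0)=0$ for $p<n$ and $J_n(0)=1$. Since all $B_p\ge0$, recurrence (2) determines the remaining coefficients.

## 3. Proof of (b)

Define operators by $L_{n+1}=0$, $L_n=1$ and
$$L_{p-1}=(D+B_p)L_p-(p+1)(n-p)\,x\,L_{p+1},\qquad p=n,\dots,0.$$
Multiply row $p$ of (1) by $n!/p!$. Descending induction gives $L_py=(n!/p!)I_p$ for $0\le p\le n$. Row $0$ then says $L_{-1}y=0$.

The recursion is solved by Euler's rule. Start from
$$(D+B_0)(D+B_1)\cdots(D+B_n).$$
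Choose any set of disjoint adjacent pairs of factors, and replace each chosen pair $(D+B_p)(D+B_{p+1})$ by $-(p+1)(n-p)x$. Then $L_{-1}$ is the sum over all choices. Indeed, sorting the choices by whether the first factor survives gives the recursion.

Move each $x$ to the left using $Dx=x(D+1)$. We obtain
$$L_{-1}=\sum_{r=0}^{m}(-x)^rQ_r(D),\qquad m=\lfloor (n+1)/2\rfloor, \tag{6}$$
$$Q_r(u)=\sum_{\text{choices of }r\text{ pairs}}\ \prod_{(p,p+1)\text{ chosen}}(p+1)(n-p)\prod_{p\text{ surviving}}(u+B_p+\nu_p).$$
Here $\nu_p$ is the number of chosen pairs to the right of $p$. Thus $Q_r$ has degree exactly $n+1-2r$. Also $Q_0$ is monic, and $Q_0(0)=0$ because $B_0=0$.

Recall that $D^k=\sum_jS(k,j)\,x^j(d/dx)^j$, where the Stirling numbers $S(k,j)$ are nonnegative integers, positive for $1\le j\le k$. Hence
$$Q_r(D)=\sum_{j=0}^{n+1-2r}a_{rj}\,x^j(d/dx)^j,\qquad a_{rj}\in\mathbb Z[B_1,\dots,B_n],$$
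with $a_{00}=0$ and $a_{0,n+1}=1$. Dividing $L_{-1}y=0$ by $x$ gives (3), with
$$A_j(x)=x^{j-1}\sum_{0\le r\le (n+1-j)/2}a_{rj}(-x)^r .$$
Integrality, divisibility and the degree bound can be read off from this formula.

Suppose all $B_p\ge0$. Then $Q_r$ has nonnegative coefficients, so $a_{rj}>0$ for $1\le j\le n+1-2r$. Also $a_{m0}=Q_m(0)>0$, since choosing the $m$ rightmost pairs gives a positive term. So every degree bound is attained. The top coefficients are therefore nonzero polynomials in $c$, and they vanish for only finitely many $c$.

Finally, if $y=\sum_{N\ge0}y_Nx^N$, then (6) gives the recurrence
$$\sum_{r=0}^m(-1)^rQ_r(N-r)\,y_{N-r}=0, \tag{7}$$
where $y_N=0$ for $N<0$. ∎

## 4. Proof of (c)

Let $e_p$ be the elementary symmetric polynomials, and write $\kappa+q=(\kappa_1+q,\dots,\kappa_n+q)$. We use four standard facts from [M, Chapter VI, §§4 and 10] and [S].

* **(J1)** The $P_\kappa$ with $|\kappa|=k$ form a basis of the homogeneous symmetric polynomials of degree $k$. Each is an eigenfunction of
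$$H=\sum_j\delta_j^2+\theta\sum_{j\ne l}\frac{z_j+z_l}{z_j-z_l}\,\delta_j .$$
We call the eigenvalue $\varepsilon_\kappa$; its value is not needed.
* **(J2)** $\mathbb E\big[P_\kappa\overline{P_\mu}\big]=0$ for $\kappa\ne\mu$.
* **(J3)** $e_nP_\kappa=P_{\kappa+1}$.
* **(J4)** $e_1^k/k!=\sum_{|\kappa|=k}P_\kappa/h_\kappa$.

We need no formula for the norm of $P_\kappa$ or for $P_\kappa(\mathbf 1)$.

For admissible $c$, define a linear functional on symmetric polynomials by
$$\Lambda_c(P_\kappa)=P_\kappa(\mathbf 1)/[c]_\kappa .$$

**Lemma.** *For every integer $q\ge0$ and every symmetric polynomial $f$,*
$$\gamma_q\,\mathbb E\big[f\,e_n^q\exp(\overline{e_1})\big]=\Lambda_{c_q}(f).$$

*Proof.* Call the left side $\lambda_q(f)$. Expand the exponential by (J4); the expansion in homogeneous parts converges uniformly on the torus. By (J2), (J3) and $|e_n|=1$,
$$\lambda_q(P_\kappa)=\gamma_q\,\mathbb E|P_\kappa|^2/h_{\kappa+q}.$$
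The diagram of $\kappa+q$ is that of $\kappa$ with $q$ full columns added on the left. With $u_i=1+\theta(n-i)$, this gives
$$\frac{h_{\kappa+q}}{h_\kappa}=\prod_i(u_i+\kappa_i)_q=\prod_i\frac{(u_i)_q\,(u_i+q)_{\kappa_i}}{(u_i)_{\kappa_i}}=\gamma_q\,\frac{[c_q]_\kappa}{[c_0]_\kappa}.$$
Hence $\lambda_q(1)=1$, and $\lambda_q(P_\kappa)=K_\kappa/[c_q]_\kappa$ with $K_\kappa$ independent of $q$.

It remains to show $K_\kappa=P_\kappa(\mathbf 1)$. Since $[c_q]_\kappa\sim q^{|\kappa|}$, it suffices to prove
$$\lim_{q\to\infty}q^k\lambda_q(f)=f(\mathbf 1)$$
for every homogeneous symmetric $f$ of degree $k$. We use induction on $k$; the case $k=0$ is done.

For $k\ge1$ we may take $f=P_\kappa$. Put $x=0$ and $g=\delta_jf$ in (5), and sum over all $j$. By (J1),
$$(\varepsilon_\kappa+qk)\,\lambda_q(f)=\lambda_q\Big(\sum_j\frac{\partial f}{\partial z_j}\Big).$$
The polynomial on the right is symmetric and homogeneous of degree $k-1$. By Euler's identity its value at $\mathbf 1$ is $kf(\mathbf 1)$. Multiplying by $q^{k-1}$ and letting $q\to\infty$ completes the induction. ∎

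Now, for any admissible $c$, define the formal power series
$$I_p(x)=\binom np^{-1}\sum_{k\ge0}\Lambda_c(e_pe_1^k)\,\frac{x^k}{k!},\qquad 0\le p\le n.$$

**It solves the system.** For $c=c_q$ with $q\ge0$, the Lemma and symmetry give $I_p=\gamma_qJ_p$. So (2) holds for these $c$, by part (a). Each Taylor coefficient of $I_p$ is a rational function of $c$. Each equation in (2) is thus an identity between rational functions that holds at infinitely many points. It therefore holds for all admissible $c$.

For $k>\|Z\|$, equation (2) gives $\|\mathbf d_k\|\le\|W\|\,\|\mathbf d_{k-1}\|/(k-\|Z\|)$. Hence the $I_p$ are entire.

**The end components.** By (J4), $I_0=F(c;x)$. Together with $I_0=\gamma_qJ_0$ for $c=c_q$, this proves (4). By (J3) and $[c]_{\kappa+1}=[c]_{(1^n)}[c+1]_\kappa$, we have
$$\Lambda_c(e_nf)=\Lambda_c(e_n)\,\Lambda_{c+1}(f).$$
Hence $I_n=I_n(0)F(c+1;x)$.

**Initial values and uniqueness.** At $x=0$, system (1) reads $B_pI_p(0)=pI_{p-1}(0)$. Admissibility gives $B_p\ne0$ for $p\ge1$, so $I_0(0)=1$ forces the stated initial values. For $k\ge1$ the matrix $k-Z$ is triangular with diagonal entries $k+B_p$. This gives uniqueness when no $-B_p$ is a positive integer.

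**The scalar equation.** If $c-1$ is admissible, then $F(c;x)$ is the last component of a solution of (1) with parameter $c-1$. Its coefficients therefore satisfy (7) with that parameter. These identities are rational in $c$, so they hold for every admissible $c$. For power series, (7) is equivalent to (3). ∎

All the coefficients above are rational in $\theta$ too. The coefficient identities therefore extend to complex $\beta$ away from their poles.

## 5. A consequence for increasing subsequences

Let $T_n(N)$ count the permutations of $N$ letters with no increasing subsequence longer than $n$. By Gessel [G] and Rains [R], for $\theta=1$,
$$M_0(t)=\sum_{N\ge0}T_n(N)\,\frac{t^{2N}}{N!^2}.$$
Forrester and Wei [FW, §4.2] observed for $2\le n\le5$ that every coefficient of the recurrence for $T_n$ has degree $n-1$. Formula (7) proves this for all $n$.

**Corollary.** *Form the polynomials $Q_r$ with $B_p=p(n-p)$. For $N\ge1$,*
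$$T_n(N)\prod_{p=1}^{n-1}\big(N+p(n-p)\big)=\sum_{r=1}^{\lfloor (n+1)/2\rfloor}(-1)^{r-1}\,T_n(N-r)\,Q_r(N-r)\prod_{i=1}^{r-1}(N-i)^2,$$
*where the terms with $r>N$ vanish. Every coefficient has degree exactly $n-1$ in $N$.*

*Proof.* Apply (a) with $\theta=1$ and $q=-1$. Then (7) holds with $y_N=T_n(N)/N!^2$. Since $B_0=B_n=0$, we have $Q_0(N)=N^2\prod_{p=1}^{n-1}(N+B_p)$. Multiply (7) by $(N-1)!^2$. The $r$-th coefficient has degree $(n+1-2r)+2(r-1)=n-1$. ∎

As a check, take $n=4$. Then $Q_1(u)=20u^3+122u^2+206u+80$ and $Q_2(u)=64(u+2)$, so
$$(N+3)^2(N+4)\,T_4(N)=(20N^3+62N^2+22N-24)\,T_4(N-1)-64N(N-1)^2\,T_4(N-2).$$
This is the known recurrence quoted in [FW, §4.2].
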